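# Exact remote preparation of an arbitrary qudit for multiparties at optimal cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact protocol with which a sender prepares any known pure state of a qudit at $m$ separate locations. It uses $\log D$ ebits, where $D=\binom{m+d-1}{d-1}$, and this is the least possible. The sender broadcasts at most $2\log D+7(d-1)$ classical bits, and every receiver applies the same reflection. We prove that $2\log D-2(d-1)$ bits are necessary at this entanglement. They are also necessary at any entanglement if each receiver holds a single qudit, as in the protocols based on dark states. For qubits the optimal number of messages in these settings is therefore of order $m^2$, whereas earlier protocols need order $m^3$ or more. For equatorial states we show that the optimal cost is $\log D$ bits, up to $2(d-1)$, for any finite-dimensional resource.

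## I. Introduction

Shared entanglement allows a classical message to deliver a quantum state. In teleportation [1] the state may be unknown to the sender. In remote state preparation (RSP) [2–4] she knows it, and for special ensembles this halves the communication. Lo conjectured that no such saving is possible for the exact preparation of a general state [2]. Leung and Shor proved this for protocols that are oblivious to the receiver [5]. Protocols whose outcome probabilities depend on the state were studied in [6, 7], approximate protocols in [8], and exact protocols for real states in [9].

Agrawal, Parashar and Pati [10] extended RSP to $m$ receivers. Using dark states, they prepared equatorial qudits exactly with $m\log d$ ebits and $m\log d$ classical bits (cbits). General states were obtained only probabilistically. Hillery *et al.* [11] reduced both costs to $\log(m+1)$ for qubits on a fixed circle of the Bloch sphere; see also [12].

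General states can be distributed by telecloning [13]. A sender with $m$ copies can teleport them to $m$ receivers through a state that is maximally entangled on the symmetric subspace [14, 15]. This subspace has dimension

$$D=\binom{m+d-1}{d-1}. \tag{1}$$

The corrections are drawn from a unitary design. The best bounds we know on the number of messages are $\binom{2m+3}{3}$ for qubits [16] and $O(D^4)$ for qudits, the latter from the symmetric unitary designs of [17]. These schemes make no use of the sender's knowledge of the state.

We ask how much entanglement and how long a broadcast Alice really needs in order to prepare an arbitrary known state at all $m$ locations. Let $N$ be the number of possible messages. Logarithms are to base 2. We obtain three results.

**(i)** Every pure qudit state can be prepared exactly and with certainty using $\log D$ ebits and

$$N\le\binom{4m+4d-7}{d-1}^{2}\le(4e)^{2(d-1)}D^2 \tag{2}$$

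messages. For qubits $N=(2m+1)^2$ is enough. No protocol uses fewer ebits.

**(ii)** Consider a protocol for all states that uses $\log D$ ebits, or one that uses any entanglement but gives each receiver a system of dimension less than $2d$. Then

$$N\ge L:=\binom{\lceil m/2\rceil+d-1}{d-1}\binom{\lfloor m/2\rfloor+d-1}{d-1}\ge 4^{-(d-1)}D^2 . \tag{3}$$

The protocol in (i) belongs to both classes. Hence in each class

$$2\log D-2(d-1)\le\log N_{\min}\le2\log D+7(d-1). \tag{4}$$

For fixed $d$ this is $2(d-1)\log m+O(1)$ cbits.

**(iii)** For equatorial qudits, with no restriction on the protocol, $D\le N_{\min}\le4^{d-1}D$. For equatorial qubits $N_{\min}=m+1$.

Section II describes the resource and shows that it is minimal. Section III treats qubits. Section IV gives the qudit protocol, the lower bounds, the equatorial case and a variable-length protocol. Section V contains our conclusions.

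## II. Quantum resource

Alice and $m\ge1$ receivers share a pure state of finite-dimensional systems, chosen independently of the target $\psi\in\mathbb C^d$, $d\ge2$. (If a mixed state works, so does every pure state in its support.) Alice makes a measurement that may depend on $\psi$ and broadcasts its outcome $k\in\{1,\dots,N\}$. Each receiver applies a channel that depends only on $k$. The receivers do not communicate.

The protocol is *exact* if every receiver ends with $\psi$ for each outcome that can occur. It uses $\log N$ cbits and $\log h$ ebits, where $h$ is the Schmidt rank between Alice and the receivers taken together. As in [11], a broadcast is counted once.

Write $[\psi]=|\psi\rangle\langle\psi|$. Let $\rho$ be the reduced state of the receivers and $\mathcal H$ its range, so that $h=\dim\mathcal H$. Let $\rho_k(\psi)\ge0$ be their unnormalized state after outcome $k$, with trace $p_k(\psi)$. Dilate the channel of receiver $i$ to an isometry $V_k^{(i)}:B_i\to\mathbb C^d\otimes E_i$, and put $V_k=\bigotimes_iV_k^{(i)}$. Since the outputs are pure, an exact protocol satisfies

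$$\rho=\sum_k\rho_k(\psi),\qquad V_k\rho_k(\psi)V_k^\dagger=[\psi]^{\otimes m}\otimes\tau_k(\psi) \tag{5}$$

for some $\tau_k(\psi)\ge0$.

Let $\mathcal S_\ell$ be the symmetric subspace of $\ell$ qudits and $D_\ell=\binom{\ell+d-1}{d-1}$ its dimension. Let $\mathcal P_\ell$ be the real space of functions $f(\phi)=\mathrm{Tr}(X[\phi]^{\otimes\ell})$ on unit vectors, with $X$ Hermitian on $\mathcal S_\ell$. These are the real polynomials of degree $\ell$ in $\phi$ and degree $\ell$ in $\bar\phi$. The function determines $X$, so $\dim\mathcal P_\ell=D_\ell^2$. If $\Pi$ is the projector onto $\mathcal S_m$, the normalized invariant measure gives $\int[\phi]^{\otimes m}d\phi=\Pi/D$.

Our resource is the state used in [14–16],

$$|\Phi\rangle=\frac1{\sqrt D}\sum_\nu|\nu\rangle_A|\nu\rangle_{B_1\cdots B_m}, \tag{6}$$

where $|\nu\rangle$ runs over the occupation-number basis of $\mathcal S_m$. Each receiver holds one qudit. Suppose we find fixed unitaries $U_1,\dots,U_N$ and, for each $\psi$, numbers $p_k(\psi)\ge0$ such that

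$$\sum_kp_k(\psi)f(U_k\psi)=\int f(\phi)\,d\phi\qquad\text{for all }f\in\mathcal P_m. \tag{7}$$

This says that $\sum_kp_k(\psi)[U_k\psi]^{\otimes m}=\Pi/D$. The operators $Dp_k(\psi)[\overline{U_k\psi}]^{\otimes m}$ then form a measurement on Alice's system. Outcome $k$ has probability $p_k(\psi)$ and leaves the receivers in $(U_k\psi)^{\otimes m}$. Each of them applies $U_k^\dagger$ and obtains $\psi$.

To see that $\Phi$ is minimal, let $\Omega_k$ be the set of targets with $p_k(\psi)>0$. Call $k$ *regular* if no nonzero homogeneous polynomial in the amplitudes of $\psi$ vanishes on $\Omega_k$. For every other message choose such a polynomial, and let $Q\ne0$ be their product. When $Q(\psi)\ne0$, only regular messages occur. In particular a regular message exists.

For regular $k$, the set $\Omega_k$ contains states $\psi_1,\dots,\psi_D$ whose $m$-th tensor powers are linearly independent. By (5), $V_k\mathcal H$ contains nonzero vectors $\psi_j^{\otimes m}\otimes\eta_j$, and these are independent. Therefore $h\ge D$. The same argument applies to the equatorial ensemble, because no nonzero polynomial in the amplitudes vanishes on it.

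We shall also need a way to count messages.

**Lemma 1.** *Let $A\ge0$ be a nonzero operator on a finite-dimensional space, let $V_1,\dots,V_N$ be isometries, and let $w_1,\dots,w_n$ be linearly independent vectors. Suppose that for each $j$ we have $A=\sum_kA_{kj}$, with $A_{kj}\ge0$ and $V_kA_{kj}V_k^\dagger=[w_j]\otimes\tau_{kj}$. Then $N\ge n$.*

*Proof.* By positivity, the range of each $A_{kj}$ lies in the range of $A$. For fixed $k$ these $n$ ranges are linearly independent, since $V_k$ maps them into independent subspaces. Thus $\sum_j\operatorname{rank}A_{kj}\le\operatorname{rank}A$. For fixed $j$ we have $\sum_k\operatorname{rank}A_{kj}\ge\operatorname{rank}A$. Summing the first inequality over $k$ and the second over $j$ gives $n\le N$. ∎

Taking $A=\rho$ and $w_j=\psi_j^{\otimes m}$ shows that $N\ge D$ for every exact protocol, even one restricted to equatorial states.

## III. Remote state preparation of a qubit

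The earlier protocols sample the three-dimensional rotation group. We use only rotations through $\pi$. These form a two-dimensional family, and yet one of them takes any given point of the Bloch sphere to any other. They do not spread a point uniformly, so Alice must compensate with her probabilities. The required weight involves $|u|$, which is not a polynomial, and we first find a polynomial substitute.

### A. A positive polynomial weight

Let $P_\ell$ be the Legendre polynomials. Put $c_j=|P_{2j}(0)|=4^{-j}\binom{2j}{j}$ and $\gamma_j=\frac1{2j-1}+\frac1{2j+2}$. For $n\ge1$ define the even polynomial

$$\omega_n(u)=\frac12-\sum_{j=1}^n\gamma_jP_{2j}(0)P_{2j}(u). \tag{8}$$

**Lemma 2.** *The polynomial $\omega_n$ is positive on $[-1,1]$. For every polynomial $q$ of degree at most $2n$,*

$$\int_{-1}^1q(u)\,\omega_n(u)\,du=\int_{-1}^1q(u)\,|u|\,du. \tag{9}$$

*Proof.* Multiply Legendre's equation by $u$ and integrate by parts on $[0,1]$. This gives

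$$\int_0^1uP_{2j}(u)\,du=-\frac{P_{2j}(0)}{(2j-1)(2j+2)}.$$

So (8) is the Legendre expansion of $|u|$ truncated at degree $2n$, and (9) follows.

For positivity we use Sonin's argument [18]. The function $z(\theta)=\sqrt{\sin\theta}\,P_{2j}(\cos\theta)$ obeys $z''+\kappa z=0$, where $\kappa=(2j+\frac12)^2+1/(4\sin^2\theta)$. On $(0,\pi/2]$ the function $z^2+z'^2/\kappa$ has derivative $-\kappa'z'^2/\kappa^2\ge0$, and at $\pi/2$ it equals $c_j^2$. Hence $(1-u^2)^{1/4}|P_{2j}(u)|\le c_j$. Since also $|P_{2j}|\le1$,

$$|P_{2j}(u)|=(1-u^2)|P_{2j}(u)|+u^2|P_{2j}(u)|\le c_j+u^2. \tag{10}$$

The recursion $c_j=c_{j-1}(2j-1)/(2j)$ gives $\gamma_jc_j=c_{j-1}-c_{j+1}$. Two sums therefore telescope:

$$\omega_n(0)=\frac12-\sum_{j=1}^n\gamma_jc_j^2=c_nc_{n+1},\qquad\sum_{j=2}^n\gamma_jc_j\le c_1+c_2=\frac78 .$$

In the difference $\omega_n(u)-\omega_n(0)$, the term $j=1$ equals $\frac{15}{16}u^2$. By (10), each term with $j\ge2$ is at least $-\gamma_jc_ju^2$. Thus $\omega_n(u)\ge c_nc_{n+1}+u^2/16>0$. ∎

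### B. Exact remote state preparation for multiparties

Let $\mathbf r$ be the Bloch vector of the target. For a unit vector $\mathbf v$, the unitary $\mathbf v\cdot\boldsymbol\sigma$ sends $\mathbf r$ to $2u\mathbf v-\mathbf r$, where $u=\mathbf v\cdot\mathbf r$. This point has height $2u^2-1$ along the axis $\mathbf r$.

A function $f\in\mathcal P_m$ is a polynomial of degree at most $m$ in the Bloch vector. Its mean $F(z)$ over the circle of height $z$ is a polynomial of degree at most $m$. If $\mathbf v$ is uniform on the sphere, then $u$ is uniform on $[-1,1]$. Lemma 2 gives

$$\begin{aligned}\int2\omega_m(u)f(2u\mathbf v-\mathbf r)\,d\mathbf v&=\int_{-1}^1\omega_m(u)F(2u^2-1)\,du\\&=\int_{-1}^1|u|F(2u^2-1)\,du=\frac12\int_{-1}^1F(z)\,dz .\end{aligned} \tag{11}$$

The last expression is the uniform mean of $f$.

The first integrand in (11) is an even polynomial in $\mathbf v$ of degree at most $4m$. It can therefore be integrated exactly on a grid that does not depend on $\mathbf r$. Let $z_\alpha$ and $\mu_\alpha>0$, $\alpha=1,\dots,2m+1$, be the Gauss–Legendre nodes and weights on $[-1,1]$. Let $\mathbf v_{\alpha\beta}$ have third coordinate $z_\alpha$ and azimuth $\pi\beta/(2m+1)$.

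With $\beta=0,\dots,4m+1$ and weights $\mu_\alpha/(8m+4)$, this grid is exact up to degree $4m$. Indeed, the sum over $\beta$ reproduces the azimuthal mean, and the Gauss rule integrates the remaining polynomial. The grid is invariant under $\mathbf v\to-\mathbf v$, so we may keep only $\beta=0,\dots,2m$ and double the weights. Condition (7) then holds with

$$U_{\alpha\beta}=\mathbf v_{\alpha\beta}\cdot\boldsymbol\sigma,\qquad p_{\alpha\beta}(\psi)=\frac{\mu_\alpha}{2m+1}\,\omega_m(\mathbf v_{\alpha\beta}\cdot\mathbf r)>0 . \tag{12}$$

Alice thus prepares any qubit state at $m$ locations with $\log(m+1)$ ebits and $2\log(2m+1)$ cbits. The number of messages is within a factor 16 of the lower bound (3), which here reads $\lfloor(m+2)^2/4\rfloor$.

### C. Protocols with fixed probabilities

It is essential that the probabilities (12) depend on the state. Suppose that (7) holds for qubits with constant $p_k$, as in [14–16]. By linearity,

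$$\sum_kp_kU_k^{\otimes m}XU_k^{\dagger\otimes m}=\mathrm{Tr}(X)\,\Pi/D$$

for every operator $X$ on $\mathcal S_m$. These operators carry the spins $0,1,\dots,m$. The weights $p_k$ therefore reproduce the Haar mean of every matrix element of these spins.

A product of two matrix elements of integer spins at most $m/2$ contains only such spins. So these matrix elements remain orthogonal and nonzero as functions of $k$. This gives the usual design bound

$$N\ge\sum_{j=0}^{\lfloor m/2\rfloor}(2j+1)^2\ge\binom{m+2}{3}.$$

No choice of unitary design can match the order $m^2$ of our protocol.

## IV. Remote state preparation of a qudit

### A. Exact remote state preparation for multiparties

The rotations through $\pi$ are now replaced by the reflections $R_v=I-2[v]$. Up to a phase, a uniformly random unit vector is $v=\sqrt t\,\psi+\sqrt{1-t}\,\xi$. Here $t=|\langle v|\psi\rangle|^2$ has density $(d-1)(1-t)^{d-2}$ on $[0,1]$, and $\xi$ is an independent uniform unit vector orthogonal to $\psi$. With $u=1-2t$ we have

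$$R_v\psi=u\,\psi-\sqrt{1-u^2}\,\xi. \tag{13}$$

For $f\in\mathcal P_m$, let $F(u)$ be the mean of $f(R_v\psi)$ over $\xi$. Averaging over the phase of $\xi$ leaves only multiples of $u^{2(m-j)}(1-u^2)^j$. So $F$ is an even polynomial of degree at most $2m$.

A uniform state $\phi$ has the same form (13), with $u^2$ distributed like $t$. Therefore

$$\int f(\phi)\,d\phi=(d-1)\int_{-1}^1F(u)(1-u^2)^{d-2}|u|\,du. \tag{14}$$

Define the weight

$$\Lambda(t)=2(4t)^{d-2}\,\omega_{m+d-2}(1-2t).$$

By Lemma 2 it is nonnegative on $[0,1]$. Since $4t(1-t)=1-u^2$ and $|dt|=|du|/2$,

$$\int\Lambda(|\langle v|\psi\rangle|^2)f(R_v\psi)\,dv=(d-1)\int_{-1}^1F(u)(1-u^2)^{d-2}\omega_{m+d-2}(u)\,du. \tag{15}$$

The polynomial $F(u)(1-u^2)^{d-2}$ has degree at most $2(m+d-2)$. By (9), the right sides of (14) and (15) are equal.

It remains to make the integral over $v$ finite. The vector $R_v\psi=\langle v|v\rangle\psi-2\langle v|\psi\rangle v$ has degree one in $v$ and degree one in $\bar v$. Thus $v\mapsto f(R_v\psi)$ lies in $\mathcal P_{2m}$. The polynomial $\Lambda$ has degree $2m+3(d-2)$. For every $\psi$, the left integrand of (15) therefore lies in $\mathcal P_M$, where

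$$M=4m+3d-6.$$

The matrices $[v]^{\otimes M}$ form a compact set in a real affine space of dimension $D_M^2-1$. By Carathéodory's theorem their mean is a convex combination $\sum_k\lambda_k[v_k]^{\otimes M}$ of at most $D_M^2$ of them. This is a weighted projective design [19]. It integrates all of $\mathcal P_M$ exactly, and it does not depend on $\psi$. Condition (7) now holds with

$$U_k=R_{v_k},\qquad p_k(\psi)=\lambda_k\,\Lambda(|\langle v_k|\psi\rangle|^2). \tag{16}$$

Finally, put $x=m+d-1$. The standard bounds on binomial coefficients give

$$D_M=\binom{4x-3}{d-1}\le\Big(\frac{4ex}{d-1}\Big)^{d-1}\le(4e)^{d-1}D .$$

This proves (2). As $2\log(4e)<7$, Alice uses $\log D$ ebits and at most $2\log D+7(d-1)$ cbits.

### B. Communication needed with arbitrary entanglement

Divide the receivers into groups of sizes $a=\lceil m/2\rceil$ and $b=\lfloor m/2\rfloor$, and put

$$w_\phi=\phi^{\otimes a}\otimes\bar\phi^{\otimes b}. \tag{17}$$

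A polynomial of degree $a$ in $\phi$ and degree $b$ in $\bar\phi$ that vanishes on a dense set has zero coefficients. So the vectors $w_\phi$, with $\phi$ in any dense set, span $\mathcal S_a\otimes\mathcal S_b$. This space has dimension $D_aD_b=L$.

Let $\Gamma$ denote the partial transpose on the second group. Suppose that $\rho_k(\psi)^\Gamma\ge0$ for all $k$ and for a dense set of $\psi$. Let $\widetilde V_k$ be obtained from $V_k$ by complex conjugation of the factors that belong to the second group. It is again an isometry. Because $V_k$ is a product, the partial transpose of (5) is

$$\rho^\Gamma=\sum_k\rho_k(\psi)^\Gamma,\qquad\widetilde V_k\,\rho_k(\psi)^\Gamma\,\widetilde V_k^\dagger=[w_\psi]\otimes\tau_k(\psi)^\Gamma. \tag{18}$$

Lemma 1, applied to $A=\rho^\Gamma$, gives $N\ge L$. In particular, a protocol with fewer than $L$ messages must sometimes leave the two groups entangled with each other.

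Now suppose that $\dim B_i<2d$ for every receiver, with any shared state and any channels. For fixed $k$ and $i$, let

$$S(\psi)=\{y\in B_i:V_k^{(i)}y\in\psi\otimes E_i\}.$$

Linearly independent targets give independent subspaces $S(\psi)$. If $d$ independent targets had $\dim S(\psi)\ge2$, we would have $\dim B_i\ge2d$. So $\dim S(\psi)\le1$ for all $\psi$ outside a hyperplane.

By (5), the marginal of $\rho_k(\psi)$ on $B_i$ is supported on $S(\psi)$. Outside finitely many hyperplanes, every $\rho_k(\psi)$ is therefore a product operator and has a positive partial transpose. Hence $N\ge L$. This covers every protocol in which each receiver holds one qudit, whatever the dimension of Alice's system.

The last inequality in (3) follows from $D_\ell=\prod_{i=1}^{d-1}(\ell+i)/i$ together with $a+i\ge b+i\ge(m+i)/2$ for $i\ge1$.

### C. Communication needed with minimal entanglement

We now allow the receivers systems of any finite dimension and arbitrary channels, but assume $h=D$. They may be entangled among themselves. We first show that the protocol has a rigid form.

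Let $k$ be regular, and choose $\psi_j,\eta_j$ as in Section II. The vectors $\psi_j^{\otimes m}\otimes\eta_j$ are now a basis of $V_k\mathcal H$. Write $\psi^{\otimes m}=\sum_j\zeta_j(\psi)\psi_j^{\otimes m}$. Each $\zeta_j$ is a nonzero homogeneous polynomial, so some $\psi\in\Omega_k$ has all $\zeta_j(\psi)\ne0$.

For this $\psi$, the space $V_k\mathcal H$ contains a vector $\psi^{\otimes m}\otimes\eta$ with $\eta\ne0$. Expanding it in the basis shows that each $\zeta_j(\psi)\eta$ is a multiple of $\eta_j$. All the $\eta_j$ are thus proportional. Hence there are a unit vector $\chi_k$ and a unitary $W_k:\mathcal H\to\mathcal S_m$ with

$$V_ky=W_ky\otimes\chi_k\qquad(y\in\mathcal H). \tag{19}$$

By (5), $W_k\rho_k(\psi)W_k^\dagger=p_k(\psi)[\psi]^{\otimes m}$ for every $\psi$.

Next we compare two regular messages $k$ and $k'$. For a Hermitian qudit operator $O$, let $J(O)=\frac1m\sum_iO_i$, acting on $\mathcal S_m$. It equals the compression of $O_1$ to $\mathcal S_m$. Consider the following operator on $B_1$:

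$$Y=V_{k'}^{(1)\dagger}([\psi]\otimes I)V_{k'}^{(1)}.$$

By (19) for $k'$, its compression to $\mathcal H$ is $W_{k'}^\dagger J([\psi])W_{k'}$. By (19) for $k$, the same compression is $W_k^\dagger J(O)W_k$, where

$$O=\langle\chi_k|V_k^{(1)}YV_k^{(1)\dagger}|\chi_k\rangle$$

is a Hermitian operator on the first qudit. The unitary $W_kW_{k'}^\dagger$ therefore carries $J([\psi])$ to $J(O)$.

The largest eigenvalue of $J([\psi])$ is simple, with eigenvector $\psi^{\otimes m}$. If $\phi_{k'}$ is a top eigenvector of $O$, then $\phi_{k'}^{\otimes m}$ is a top eigenvector of $J(O)$. It follows that $W_kW_{k'}^\dagger\psi^{\otimes m}=\phi_{k'}^{\otimes m}$ up to a phase. Whenever $Q(\psi)\ne0$, the first equation in (5) becomes

$$W_k\rho W_k^\dagger=\sum_{k'\text{ regular}}p_{k'}(\psi)\,[\phi_{k'}]^{\otimes m},\qquad\phi_k=\psi. \tag{20}$$

We finish with the reproducing-kernel argument from the theory of designs [20]. The same number $L$ bounds the size of projective designs, where it is also tied to partial transposition [19, 21]. Let $G=\int[w_\phi]\,d\phi$, which is invertible on $\mathcal S_a\otimes\mathcal S_b$. By unitary invariance $\langle w_\phi|G^{-1}|w_\phi\rangle$ is constant, so it equals its mean $\mathrm{Tr}(G^{-1}G)=L$. The function

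$$g(\phi,\psi)=L^{-2}\,|\langle w_\psi|G^{-1}|w_\phi\rangle|^2$$

therefore satisfies

$$g\ge0,\qquad g(\psi,\psi)=1,\qquad\int g(\phi,\psi)\,d\psi=\frac1L .$$

As a function of $\phi$ it belongs to $\mathcal P_m$. Write $g(\phi,\psi)=\mathrm{Tr}(X_\psi[\phi]^{\otimes m})$, so that $\int X_\psi\,d\psi=\Pi/L$. Taking the trace of (20) against $X_\psi$ gives

$$p_k(\psi)\le q_k(\psi):=\mathrm{Tr}(X_\psi W_k\rho W_k^\dagger),\qquad\int q_k(\psi)\,d\psi=\frac1L. \tag{21}$$

The zero set of $Q$ has measure zero. Summing (21) over the regular messages and integrating, we find $N\ge L$. This completes the proof of (3) and (4).

Equation (21) says more. If Alice's strategy is measurable and the target is uniformly random, no message has probability above $1/L$. At minimal entanglement, even a variable-length prefix code needs $\log L$ cbits on average.

### D. Equatorial states

The ensemble of [10] consists of the states $\psi=d^{-1/2}\sum_je^{i\alpha_j}|j\rangle$. Section II showed that $h\ge D$ and $N\ge D$ for every exact protocol. For $d=2$ this proves that the $m+1$ messages of Hillery *et al.* [11] are optimal.

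For general $d$, their protocol extends by means of a toric design [22]. Let $\rho$ be the mean of $[\psi]^{\otimes m}$ over the phases. It has rank $D$, and the parties share a purification of it. We need weights $\lambda_k>0$ and phase vectors $\theta_k$ such that

$$\sum_k\lambda_ke^{i(\nu-\nu')\cdot\theta_k}=\delta_{\nu\nu'}$$

for all occupation vectors $\nu,\nu'$.

A difference $\nu-\nu'$ is fixed by its first $d-1$ entries, whose absolute values sum to at most $2m$. There are thus at most $2^{d-1}D_{2m}\le4^{d-1}D$ differences. The real and imaginary parts of the corresponding exponentials span a space of at most this dimension, and it contains the constants. Carathéodory's theorem gives a solution with at most $4^{d-1}D$ terms.

Let $Z_k$ be the diagonal unitary with phases $\theta_k$. Then $\rho=\sum_k\lambda_k[Z_k\psi]^{\otimes m}$ for every equatorial $\psi$. Alice realizes this ensemble by a measurement on the purification [23], and the receivers apply $Z_k^\dagger$. The optimal cost lies between $\log D$ and $\log D+2(d-1)$ cbits, which is result (iii).

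### E. Probabilistic preparation and the average cost

Extra entanglement does reduce the *average* length for general states. We combine the repeated trials of [4, 8] with the protocol of Section IV A.

The parties share $KD+1$ copies of $\Phi$. Alice tests the first $KD$ copies in turn with the projector $[\bar\psi]^{\otimes m}$. Each test succeeds with probability $1/D$, and a success leaves $\psi^{\otimes m}$ with the receivers.

Suppose the first success is at position $jD+s+1$, with $0\le s<D$. She then sends $j$ ones, a zero, and $s$ in $\lceil\log D\rceil$ bits. If all tests fail, she sends $K$ ones and runs the exact protocol on the last copy. The prefix contains at least $j$ ones with probability at most $e^{-j}$. The mean length is therefore at most

$$\lceil\log D\rceil+1+\frac1{e-1}+e^{-K}\lceil2\log D_M\rceil ,$$

which is below $\log D+3$ for large $K$.

Conversely, (5) gives

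$$p_k(\psi)\le\mathrm{Tr}\big(V_k\rho V_k^\dagger\,([\psi]^{\otimes m}\otimes I)\big)$$

in any exact protocol. The mean of the right side over $\psi$ is at most $1/D$. For a measurable strategy and a uniformly random target, every prefix code thus has mean length at least $\log D$.

## V. Conclusions

An arbitrary known qudit can be prepared exactly at $m$ locations with $\log D$ ebits, which is the minimum, and one broadcast of $2\log D+O(d)$ cbits. For fixed $d$ both costs are logarithmic in $m$. The dark-state protocol has linear costs and is exact only for special ensembles. Compared with the design-based protocols, the leading coefficient of $\log m$ in the communication falls from 3 to 2 for qubits, and from $4(d-1)$ to $2(d-1)$ in general.

This coefficient is optimal at minimal entanglement, and at any entanglement when each receiver holds a single qudit. In these settings general states cost twice as many cbits as equatorial ones, to leading order. This is a multiparty form of the factor two in Lo's conjecture.

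Two questions are left open. First, the gap of $9(d-1)$ bits in (4) is small compared with $\log D$ only when $m\gg d$. For few receivers in a large dimension, separate teleportations use fewer cbits than our bound (2). Second, our lower bounds do not settle the case in which the Schmidt rank exceeds $D$ and the receivers also hold larger systems that remain entangled after the broadcast. There the optimal average cost is $\log D$ to within three bits, but we can place the worst-case cost only between $\log D$ and $2\log D+7(d-1)$.
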